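\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sampling as Projection: A Short Proof of the\\ Capacity Formula for Sampled Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Eldar and Goldsmith determined the capacity of a Gaussian waveform channel sampled after a filter, a filter bank, or a bank of modulators and filters. We give one short proof of all three formulas. A finite set of samples is treated as an orthogonal projection of a white-noise channel. These projections increase with the observation window, so their convergence requires no estimate, and the limit is evaluated on a single sampling period by Parseval's identity. The proof uses no time discretization, no circulant approximation and no limit theorem for Toeplitz matrices. It needs only a bounded signal-to-noise ratio and noise samples of finite variance.
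\end{abstract}

\section{Introduction}

A receiver that samples below the Nyquist rate cannot separate frequencies that alias onto one another. Each set of such frequencies should therefore behave like a multiple-input multiple-output (MIMO) channel, and capacity should result from water-filling over these channels. Chen, Eldar and Goldsmith proved that this is so \cite[Theorems 2, 4 and 6]{CEG}. The formula is easy to guess, but capacity is defined through finite time windows, on which frequencies do not decouple and the filtered noise is correlated. This paper shows that the passage from finite windows to the formula can be made in a few lines.

\subsection{Related Work}

The proof in \cite{CEG} discretizes the input, whitens the noise, and replaces the resulting matrices by asymptotically equivalent Toeplitz and circulant matrices \cite{Gray}. It then applies Szeg\H{o}-type limit theorems and exchanges the limits in the mesh size and the duration. The simplest earlier proof we know of is the one the same authors gave in \cite[Lemma 1 and Appendix B]{CGE}, which treats general periodic samplers. It works with correlation functions and a Karhunen--Lo\`eve expansion, and still relies on the asymptotic theory of block-Toeplitz matrices. We adopt the periodic formulation of that paper.

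Several related results concern channels without a sub-Nyquist sampler. Gallager \cite[Chapter 8]{Gallager} treats the waveform channel. Brandenburg and Wyner \cite{BW} treat discrete-time MIMO channels with summable memory and a nonsingular noise spectrum. Kim \cite[Section III]{Kim} derives the scalar discrete-time formula without Toeplitz eigenvalue asymptotics. Liu, Bustin, Han and Shamai \cite{LBHS} give an elementary derivation of the information rate of a stationary Gaussian input in white noise, using fine sampling and circulant approximation.

The ideas we combine are classical. Sampling is described by projections in \cite{UA}, and projections onto shift-invariant spaces are computed frequency by frequency in \cite{BDR}. Finding a limiting spectrum from traces of powers is the method of \cite{KMS}. Expressing it as a trace over one period is the idea of the Pastur--Shubin formula (see \cite{Veselic}), and viewing a large system from a typical point is the idea of local convergence \cite{BS}. Szeg\H{o}-type theorems for sequences of projections appear in \cite{BO,Simon}. What we need from these ideas is proved below.

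\subsection{Contribution}

The capacity formulas are those of \cite{CEG,CGE}. Our contribution is the proof, which is simpler in three respects.

\begin{itemize}
\item \textbf{No discretization.} Finitely many samples define an operator of finite rank. Its singular values give the finite-duration capacity exactly.

\item \textbf{No analysis of a whitening matrix.} Sampling and whitening together form an orthogonal projection. Its norm is at most one, however ill-conditioned the noise covariance may be. We therefore need neither right-invertibility of the sampler nor the lower bound on the folded noise spectrum used in \cite[Lemma 4]{CEG}.

\item \textbf{No Toeplitz asymptotics.} Enlarging the window enlarges the projection. This supplies both the convergence and the bound required by the dominated convergence theorem. No edge effect has to be estimated, so no decay of impulse responses is assumed.
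\end{itemize}

The only capacity result we quote is water-filling over finitely many scalar channels. The remaining tools are elementary Hilbert space and Fourier theory, dominated convergence, and the Weierstrass approximation theorem.

\begin{table}
\caption{Notation}
\label{tab:notation}
\centering
\begin{tabular}{p{0.75in}p{2.4in}}
$H$, $\mathcal S_\eta$ & channel response and noise spectral density\\
$H_\eta$, $\beta$ & $H/\sqrt{\mathcal S_\eta}$ and $\sup|H_\eta|^2$\\
$T_0$, $f_0$, $\Omega$ & sampler period, $1/T_0$, and $[-f_0/2,f_0/2)$\\
$D_k$, $m$ & the cell $(kT_0,(k+1)T_0]$; samples per cell\\
$\langle x,y\rangle$, $\|x\|$ & $\int x\bar y$ and the associated norm\\
$R_\nu(t)$, $Q_\nu(t)$ & $\frac12\log^+(\nu t)$ and $[\nu-1/t]^+$, both $0$ at $t=0$
\end{tabular}
\end{table}

\subsection{Organization}

Section \ref{sec:prelim} sets up the model. Section \ref{sec:main} states the capacity theorem and outlines its proof, and Section \ref{sec:cases} recovers the three theorems of \cite{CEG}. The complete proof is in the two appendices. Table \ref{tab:notation} lists the notation.

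\section{Preliminaries: Sampled Gaussian Channels}
\label{sec:prelim}

\subsection{Capacity Definition}

The channel output is
\[
r(t)=h(t)*x(t)+\eta(t).
\]
The filter $h$ has frequency response $H(f)=\int h(t)e^{-j2\pi ft}\,\mathrm dt$. The noise $\eta$ is stationary, zero-mean, Gaussian and independent of $x$, with spectral density $\mathcal S_\eta$. Signals and impulse responses are real, in agreement with the factor $\frac12$ in the formulas of \cite{CEG}.

Fix a sampler. Let $I_T(\mathcal E)$ be the supremum of the mutual information between $x$ and the samples taken in $(0,T]$, over random inputs supported in $(0,T]$ with $\mathbb E\|x\|^2\le\mathcal E$. It is nondecreasing in both $T$ and $\mathcal E$. As in \cite{CEG}, the capacity at power $P>0$ is
\begin{equation}
C=\lim_{T\to\infty}\frac1T\,I_T(PT).
\label{eq:def}
\end{equation}
The inputs in \cite{CEG} are also required to be regular. Remark \ref{rem:regular} shows that this does not affect the value of $C$.

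For $\nu>0$ and $t>0$, put
\[
R_\nu(t)=\tfrac12\log^+(\nu t),\qquad Q_\nu(t)=[\nu-1/t]^+,
\]
where $[a]^+=\max\{a,0\}$ and $\log^+a=[\log a]^+$. Both functions extend continuously by $0$ at $t=0$. We use the following form of water-filling.

\begin{theorem}[{\cite[Theorem 7.5.1]{Gallager}}]
\label{thm:parallel}
Consider finitely many channels $Y_p=\sqrt{\mu_p}\,X_p+Z_p$, where $\mu_p>0$ and the $Z_p$ are independent standard Gaussians, independent of the input. For every $\nu>0$, the maximum of $I(X;Y)$ subject to $\sum_p\mathbb EX_p^2\le\sum_pQ_\nu(\mu_p)$ is $\sum_pR_\nu(\mu_p)$. It is attained by independent zero-mean Gaussian inputs.
\end{theorem}

\subsection{Sampling Mechanisms}
\label{sec:mech}

A \emph{periodic sampler} with period $T_0=1/f_0$ takes $m$ samples $y_1[k],\dots,y_m[k]$ in each cell $D_k=(kT_0,(k+1)T_0]$. The sample $y_i[k]$ equals the output at time $kT_0$ of a filter $W_i(f)$ driven by $r$. The offset of the actual sampling instant from $kT_0$ is absorbed into $W_i$. Explicitly, with $X$ the Fourier transform of $x$,
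\begin{equation}
y_i[k]=\int_{\mathbb R}W_iHX\,e^{j2\pi fkT_0}\,\mathrm df+z_i[k],
\label{eq:samples}
\end{equation}
where the $z_i[k]$ are zero-mean and jointly Gaussian, with
\begin{equation}
\mathbb E\,z_i[k]z_{i'}[k']=\int_{\mathbb R}W_i\overline{W_{i'}}\,\mathcal S_\eta\,e^{j2\pi f(k-k')T_0}\,\mathrm df.
\label{eq:cov}
\end{equation}
The three mechanisms of \cite{CEG}, each of total rate $f_s=1/T_s$, have this form.

\subsubsection{A filter}
A filter $S(f)$ is sampled at the multiples of $T_s$. Here $T_0=T_s$, $m=1$ and $W_1(f)=S(f)e^{j2\pi fT_0}$.

\subsubsection{A filter bank}
Filters $S_1,\dots,S_M$ are sampled at the multiples of $MT_s$. Here $T_0=MT_s$, $m=M$ and $W_i(f)=S_i(f)e^{j2\pi fT_0}$.

\subsubsection{Modulation and filter banks}
Branch $\alpha\in\{1,\dots,M\}$ applies a filter $P_\alpha$, multiplies by $\sum_uc_\alpha^ue^{j2\pi uf_qt}$, applies a filter $S_\alpha$, and samples at the multiples of $MT_s$. It is assumed that $aMT_s=b/f_q$ for coprime positive integers $a,b$. Take $T_0=aMT_s$ and $m=aM$. The branch maps $e^{j2\pi ft}$ to
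\[
P_\alpha(f)\sum_uc_\alpha^uS_\alpha(f+uf_q)e^{j2\pi(f+uf_q)t}.
\]
Its sampling instants in $D_k$ are $kT_0+\kappa MT_s$ for $1\le\kappa\le a$. Since $f_qT_0=b$ is an integer, the value at such an instant is $W_{\alpha,\kappa}(f)e^{j2\pi fkT_0}$, where
\begin{multline}
W_{\alpha,\kappa}(f)=P_\alpha(f)\sum_uc_\alpha^uS_\alpha(f+uf_q)\\
\times e^{j2\pi(f+uf_q)\kappa MT_s}.
\label{eq:Wmod}
\end{multline}

\section{Periodic Preprocessing Followed by Sampling}
\label{sec:main}

\subsection{Main Results}

We make two assumptions.
\begin{itemize}
\item[(A1)] The noise samples have finite variance, that is, $\int_{\mathbb R}|W_i|^2\mathcal S_\eta\,\mathrm df<\infty$ for each $i$.
\item[(A2)] $H=H_\eta\sqrt{\mathcal S_\eta}$ with $\beta:=\sup|H_\eta|^2<\infty$. We take $H_\eta=0$ where $\mathcal S_\eta=0$.
\end{itemize}

For $f\in\Omega=[-f_0/2,f_0/2)$, define an $m\times\infty$ matrix ${\bf F}_s(f)$ and an infinite diagonal matrix ${\bf F}_h(f)$ by
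\begin{align*}
({\bf F}_s)_{i,l}&=W_i(f-lf_0)\sqrt{\mathcal S_\eta(f-lf_0)},\\
({\bf F}_h)_{l,l}&=H_\eta(f-lf_0),\qquad l\in\mathbb Z.
\end{align*}
By (A1), the rows of ${\bf F}_s$ lie in $\ell^2$ for almost every $f$. Put $\tilde{\bf F}_s=({\bf F}_s{\bf F}_s^*)^{-1/2}{\bf F}_s$, using the pseudoinverse if ${\bf F}_s{\bf F}_s^*$ is singular. Then $\tilde{\bf F}_s$ is measurable in $f$, and $\tilde{\bf F}_s^*\tilde{\bf F}_s$ is the orthogonal projection of $\ell^2$ with kernel $\ker{\bf F}_s$. Let
\[
\beta\ge\lambda_1(f)\ge\dots\ge\lambda_m(f)\ge0
\]
be the eigenvalues of the $m\times m$ matrix $\tilde{\bf F}_s{\bf F}_h{\bf F}_h^*\tilde{\bf F}_s^*$.

\begin{theorem}
\label{thm:main}
Under (A1) and (A2), the limit \eqref{eq:def} exists. If $\lambda_1=0$ almost everywhere, then $C=0$. Otherwise
\begin{equation}
C=\frac12\int_\Omega\sum_{i=1}^m\log^+\big(\nu\lambda_i(f)\big)\,\mathrm df,
\label{eq:cap}
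\end{equation}
where $\nu$ is the unique solution of
\begin{equation}
\int_\Omega\sum_{i=1}^m\Big[\nu-\frac1{\lambda_i(f)}\Big]^+\mathrm df=P.
\label{eq:power}
\end{equation}
Terms with $\lambda_i(f)=0$ count as zero.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\subsection{Proof Sketch}

\subsubsection{Samples as a projection}
Over $n$ periods, the system is a cascade of a time window, the filter $H_\eta$, and an orthogonal projection, observed in white noise. Theorem \ref{thm:parallel} applies to the squared singular values of this cascade. It suffices to find the limits of their normalized power sums.

\subsubsection{Reduction to one period}
Each power sum is a trace, to which each of the $n$ cells contributes one term. Seen from a cell far from both ends of the window, the cascade is close to the one with an infinite window. The average contribution therefore tends to that of one cell in the infinite system, which Parseval's identity evaluates in terms of the $\lambda_i(f)$.

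\section{Filters, Filter Banks and Modulation Banks}
\label{sec:cases}

\subsection{Main Results}

The hypotheses of \cite[Theorems 2, 4 and 6]{CEG} imply ours. Each of those theorems assumes that $H/\sqrt{\mathcal S_\eta}$ is the Fourier transform of a function $h_\eta(t)=o(|t|^{-\epsilon})$ with $\epsilon>1$. Such an impulse response is integrable, which gives (A2). Assumption (A1) is part of the model, since the Gaussian noise samples are undefined without it. For a single filter it also follows from the stated hypothesis that $S\sqrt{\mathcal S_\eta}$ is bounded and integrable. The three theorems are thus contained in the following statement.

\begin{corollary}
\label{cor:three}
Under (A1) and (A2), the capacity is given by \eqref{eq:cap} and \eqref{eq:power} with the following data.
\begin{enumerate}
\item For a filter: $f_0=f_s$, $m=1$ and, with $0/0=0$,
\[
\lambda_1(f)=\frac{\sum_l|H(f-lf_s)S(f-lf_s)|^2}{\sum_l|S(f-lf_s)|^2\mathcal S_\eta(f-lf_s)}.
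\]
\item For a filter bank: $f_0=f_s/M$, $m=M$, and ${\bf F}_s$ formed with $S_i$ in place of $W_i$.
\item For modulation and filter banks: $f_0=f_s/(aM)=f_q/b$, $m=aM$, and ${\bf F}_s$ formed from \eqref{eq:Wmod}.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Substitute the filters of Section \ref{sec:mech} into Theorem \ref{thm:main}. In the first two cases the factor $e^{j2\pi(f-lf_0)T_0}$ does not depend on $l$. It multiplies ${\bf F}_s$ by a scalar of modulus one and leaves the $\lambda_i$ unchanged.
\end{IEEEproof}

\begin{remark}
The matrices ${\bf F}^\eta$ and ${\bf F}^h$ of \cite[Theorem 6]{CEG} are our ${\bf F}_s$ and ${\bf F}_h$ after the substitution $(f,l)\mapsto(-f,-l)$, which preserves both integrals. The pre-modulation factor $P_\alpha\sqrt{\mathcal S_\eta}$ enters once, as in \cite[Lemma 6]{CEG}. We read its repetition in the display preceding \cite[Theorem 6]{CEG} as a misprint.
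\end{remark}

\subsection{Optimal Filter Banks}

The optimal filters of \cite[Theorems 3 and 5]{CEG} have discontinuous frequency responses, so their impulse responses are not integrable. Theorem \ref{thm:main} nevertheless applies to them directly, and their optimality follows by the argument of \cite{CEG}, which we recall.

Suppose that the family $\{|H_\eta(f-lf_0)|^2\}_l$ has $m$ largest members $\gamma_1(f)\ge\dots\ge\gamma_m(f)$. Since ${\bf F}_h^*\tilde{\bf F}_s^*\tilde{\bf F}_s{\bf F}_h\le{\bf F}_h^*{\bf F}_h$, the min-max principle gives $\lambda_i\le\gamma_i$. Now let the $i$th filter pass only the $i$th best frequency of each aliased set, with ties broken by a fixed rule that is symmetric under $f\mapsto-f$. Each passband has measure $f_0$, so (A1) holds if $\mathcal S_\eta$ is bounded or integrable; in general it holds after scaling the filters by $(1+\mathcal S_\eta)^{-1/2}$. For these filters $\tilde{\bf F}_s^*\tilde{\bf F}_s$ is a coordinate projection and $\lambda_i=\gamma_i$ for all $i$. They are optimal because the water-filling value is nondecreasing in the gains.

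\section{Conclusions and Future Work}

The capacity formulas for sampled Gaussian channels follow from two properties of the samples: they are invariant under shifts by a period, and the spaces they span grow with the window. The continuity, decay and invertibility conditions of \cite{CEG} can be replaced by (A1) and (A2). Like \cite{CEG}, we have worked with the mutual-information definition of capacity. Our argument gives no rate of convergence in \eqref{eq:def}. It would be interesting to know how that rate depends on the zeros of the folded noise spectrum.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

We state three lemmas and deduce the theorem from them. The lemmas are proved in Appendix \ref{app:lemmas}.

\subsection{Channel Projection and Diagonalization}

Let $K$ be the filter on $L^2(\mathbb R)$ with frequency response $H_\eta$, so that $\|K\|^2\le\beta$. Let $g_{i,k}$ be the real function with Fourier transform $\overline{W_i}\sqrt{\mathcal S_\eta}\,e^{-j2\pi fkT_0}$. It lies in $L^2(\mathbb R)$ by (A1), and $g_{i,k}(t)=g_{i,0}(t-kT_0)$. By Plancherel's theorem, \eqref{eq:samples} and \eqref{eq:cov} become
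\begin{equation}
\begin{split}
y_i[k]&=\langle Kx,g_{i,k}\rangle+z_i[k],\\
\mathbb E\,z_i[k]z_{i'}[k']&=\langle g_{i,k},g_{i',k'}\rangle.
\end{split}
\label{eq:white}
\end{equation}

For $J\subseteq\mathbb Z$, let $\chi_J$ be multiplication by the indicator of $\bigcup_{k\in J}D_k$. Let $\Pi_J$ be the orthogonal projection onto the closed span $V_J$ of $\{g_{i,k}:1\le i\le m,\ k\in J\}$. Define
\[
A_J=\Pi_JK\chi_J,\qquad B_J=A_J^*A_J=\chi_JK^*\Pi_JK\chi_J.
\]
Then $B_J\ge0$ and $\|B_J\|\le\beta$. All these operators preserve real functions, so their eigenvalues are the same on real and complex $L^2$. Abbreviate
\[
\Pi=\Pi_{\mathbb Z},\qquad B=B_{\mathbb Z}=K^*\Pi K,\qquad B_n=B_{\{0,\dots,n-1\}}.
\]
The operator $B_n$ has rank at most $mn$. For a function $\phi$ with $\phi(0)=0$, we write $\Tr\phi(B_n)$ for the sum of $\phi$ over its nonzero eigenvalues.

\begin{lem}
\label{lem:finite}
For all $n\ge1$ and $\nu>0$,
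\[
I_{nT_0}\big(\Tr Q_\nu(B_n)\big)=\Tr R_\nu(B_n).
\]
\end{lem}

\subsection{The Trace over One Period}

Fix an orthonormal basis $\{e_p\}$ of $L^2(D_0)$, with each $e_p$ extended by zero to $\mathbb R$. For an operator $G\ge0$ on $L^2(\mathbb R)$, put
\[
\tau(G)=\sum_p\langle Ge_p,e_p\rangle.
\]

\begin{lem}
\label{lem:cell}
For every integer $d\ge1$,
\[
\tau(B^d)=T_0\int_\Omega\sum_{i=1}^m\lambda_i(f)^d\,\mathrm df<\infty.
\]
\end{lem}

\begin{lem}
\label{lem:limit}
We have $\Tr B_n\le n\,\tau(B)$, and for every integer $d\ge1$,
\[
\lim_{n\to\infty}\frac1n\Tr B_n^d=\tau(B^d).
\]
\end{lem}

\subsection{Capacity via Convergence of the Traces}

Write $\Lambda(\phi)=\int_\Omega\sum_i\phi(\lambda_i(f))\,\mathrm df$. By Lemmas \ref{lem:cell} and \ref{lem:limit},
\begin{equation}
\lim_{n\to\infty}\frac1{nT_0}\Tr\phi(B_n)=\Lambda(\phi)
\label{eq:limit}
\end{equation}
for every polynomial $\phi$ with $\phi(0)=0$. Changing $\phi$ by at most $\delta$ on $(0,\beta]$ changes each of $\frac1{nT_0}\Tr\phi(B_n)$ and $\Lambda(\phi)$ by at most $mf_0\delta$. By the Weierstrass theorem, \eqref{eq:limit} therefore holds for every continuous $\phi$ with $\phi(0)=0$, in particular for $Q_\nu$ and $R_\nu$.

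If $\lambda_1=0$ almost everywhere, then $\tau(B)=0$, so $B_n=0$ for all $n$ by Lemma \ref{lem:limit}. The signal terms in \eqref{eq:white} then vanish, and $C=0$.

Otherwise $\Lambda(Q_\nu)$ is continuous in $\nu$, vanishes for $\nu\le1/\beta$, is strictly increasing where it is positive, and tends to infinity. Hence \eqref{eq:power} has a unique solution $\nu$. Take $0<\nu_-<\nu<\nu_+$, so that $\Lambda(Q_{\nu_-})<P<\Lambda(Q_{\nu_+})$, and let $n=\lfloor T/T_0\rfloor$. By \eqref{eq:limit}, for all large $T$,
\[
\Tr Q_{\nu_-}(B_n)\le PT\le\Tr Q_{\nu_+}(B_{n+1}).
\]
Since $I_T(\mathcal E)$ is nondecreasing in $T$ and $\mathcal E$, Lemma \ref{lem:finite} gives
\[
\Tr R_{\nu_-}(B_n)\le I_T(PT)\le\Tr R_{\nu_+}(B_{n+1}).
\]
After division by $T$, the outer terms tend to $\Lambda(R_{\nu_-})$ and $\Lambda(R_{\nu_+})$. Both tend to $\Lambda(R_\nu)$ as $\nu_\pm\to\nu$. Thus the limit \eqref{eq:def} exists and equals $\Lambda(R_\nu)$, which is \eqref{eq:cap}. \hfill$\blacksquare$

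\section{Proofs of Auxiliary Lemmas}
\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:finite}}

Let $J=\{0,\dots,n-1\}$. Choose a real orthonormal basis $\{\psi_p\}$ of the finite-dimensional space $V_J$ with $A_JA_J^*\psi_p=\mu_p\psi_p$. The nonzero $\mu_p$ are the nonzero eigenvalues of $B_n$.

Write each $\psi_p$ as a real linear combination of the $g_{i,k}$ with $k\in J$, and let $Y_p$ be the same combination of the samples. For an input $x=\chi_Jx$, \eqref{eq:white} gives
\[
Y_p=\langle Kx,\psi_p\rangle+Z_p=\langle x,A_J^*\psi_p\rangle+Z_p,
\]
where the $Z_p$ are independent standard Gaussians. No information is lost, because $y_i[k]=\sum_p\langle g_{i,k},\psi_p\rangle Y_p$ almost surely. Indeed, by \eqref{eq:white} the difference of the two sides has zero signal part and zero noise variance.

If $\mu_p=0$, then $Y_p=Z_p$ can be discarded. For the remaining $p$, the functions $v_p=A_J^*\psi_p/\sqrt{\mu_p}$ are orthonormal and supported in $(0,nT_0]$, and
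\[
Y_p=\sqrt{\mu_p}\,X_p+Z_p,\qquad X_p=\langle x,v_p\rangle.
\]
Bessel's inequality gives $\sum_pX_p^2\le\|x\|^2$. Conversely, any vector $(X_p)$ is realized, with equality, by $x=\sum_pX_pv_p$. Theorem \ref{thm:parallel} now gives the lemma. \hfill$\blacksquare$

\begin{remark}
\label{rem:regular}
The optimal input above is a finite sum $\sum_pX_pv_p$ with independent zero-mean Gaussian coefficients. Replace each $v_p$ by a smooth function of unit norm, compactly supported in $(0,nT_0)$ and close to $v_p$ in $L^2$. The mean energy is unchanged. The mutual information changes arbitrarily little, since it is half the log-determinant of the covariance matrix of $(Y_p)$. The capacity is therefore the same for every class of inputs that contains these smooth Gaussian signals, including the regular inputs of \cite{CEG}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:cell}}

For $x\in L^2(\mathbb R)$ with Fourier transform $X$, put ${\bf x}(f)=(X(f-lf_0))_{l\in\mathbb Z}$. The map $x\mapsto{\bf x}$ is unitary from $L^2(\mathbb R)$ onto $L^2(\Omega;\ell^2)$, and it turns $K$ into multiplication by ${\bf F}_h(f)$. Moreover,
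\[
\langle x,g_{i,k}\rangle=\int_\Omega\big({\bf F}_s(f){\bf x}(f)\big)_i\,e^{j2\pi fkT_0}\,\mathrm df.
\]
The function $({\bf F}_s{\bf x})_i$ is integrable by the Cauchy--Schwarz inequality, so it is determined by its Fourier coefficients. Hence $\Pi x=0$ if and only if ${\bf F}_s{\bf x}=0$ almost everywhere. Thus $\Pi$ and multiplication by $\tilde{\bf F}_s^*\tilde{\bf F}_s$ are orthogonal projections with the same kernel, and they coincide. It follows that $B$ is multiplication by
\[
{\bf B}(f)=(\tilde{\bf F}_s{\bf F}_h)^*(\tilde{\bf F}_s{\bf F}_h),
\]
whose nonzero eigenvalues are the nonzero $\lambda_i(f)$.

Fix $f$. The functions $T_0^{-1/2}e^{j2\pi(f-lf_0)t}$, $l\in\mathbb Z$, form an orthonormal basis of $L^2(D_0)$. In this basis $e_p$ has coefficient vector $T_0^{-1/2}{\bf e}_p(f)$. These vectors therefore form an orthonormal basis of $\ell^2$ as $p$ varies. Interchanging a sum and an integral of nonnegative terms, we obtain
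\begin{align*}
\tau(B^d)&=\int_\Omega\sum_p\big\langle{\bf B}(f)^d{\bf e}_p(f),{\bf e}_p(f)\big\rangle_{\ell^2}\,\mathrm df\\
&=T_0\int_\Omega\Tr{\bf B}(f)^d\,\mathrm df
=T_0\int_\Omega\sum_{i=1}^m\lambda_i(f)^d\,\mathrm df.
\end{align*}
This is at most $m\beta^d$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:limit}}

Let $J$ be an interval of integers containing $0$, and let its endpoints tend to $-\infty$ and $+\infty$ in any manner. For every $x\in L^2(\mathbb R)$ we have $\chi_Jx\to x$. We also have $\Pi_Jx\to\Pi x$, because $\Pi_Jx$ is the point of $V_J$ nearest to $\Pi x$, and $\Pi x$ is a limit of finite combinations of the $g_{i,k}$. Pointwise convergence of uniformly bounded operators passes to products, so $B_J^de_p\to B^de_p$ for each $p$.

Since $\chi_Je_p=e_p$ and $V_J\subseteq V_{\mathbb Z}$,
\begin{align*}
0\le\langle B_J^de_p,e_p\rangle
&\le\beta^{d-1}\langle B_Je_p,e_p\rangle=\beta^{d-1}\|\Pi_JKe_p\|^2\\
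&\le\beta^{d-1}\|\Pi Ke_p\|^2=\beta^{d-1}\langle Be_p,e_p\rangle.
\end{align*}
The last expression does not depend on $J$ and is summable in $p$ by Lemma \ref{lem:cell}. Summing, and using dominated convergence, we get
\begin{equation}
0\le\tau(B_J^d)\le\beta^{d-1}\tau(B),\qquad\tau(B_J^d)\to\tau(B^d).
\label{eq:local}
\end{equation}

Now compute $\Tr B_n^d$ in the orthonormal basis $\{e_p(t-kT_0)\}_{p,\,0\le k<n}$ of $L^2((0,nT_0])$. Translation by $-kT_0$ commutes with $K$ and carries $\chi_J$ and $\Pi_J$ to $\chi_{J-k}$ and $\Pi_{J-k}$. Therefore
\[
\Tr B_n^d=\sum_{k=0}^{n-1}\tau\big(B_{\{-k,\dots,n-1-k\}}^d\big).
\]
For $d=1$, \eqref{eq:local} gives $\Tr B_n\le n\,\tau(B)$. For any $d$ and any $\delta>0$, \eqref{eq:local} provides an integer $L$, independent of $n$, such that every term with $L\le k\le n-1-L$ is within $\delta$ of $\tau(B^d)$. There are at most $2L$ other terms, and they are uniformly bounded. Dividing by $n$, and letting $n\to\infty$ and then $\delta\to0$, proves the lemma. \hfill$\blacksquare$

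\begin{thebibliography}{99}

\bibitem{CEG}
Y.~Chen, Y.~C. Eldar, and A.~J. Goldsmith, ``Shannon meets Nyquist: Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013. arXiv:1109.5415.

\bibitem{Gray}
R.~M. Gray, ``Toeplitz and circulant matrices: A review,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~2, no.~3, 2006.

\bibitem{CGE}
Y.~Chen, A.~J. Goldsmith, and Y.~C. Eldar, ``Channel capacity under sub-Nyquist nonuniform sampling,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014. arXiv:1204.6049.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\bibitem{BW}
L.~H. Brandenburg and A.~D. Wyner, ``Capacity of the Gaussian channel with memory: The multivariate case,'' \emph{Bell Syst. Tech. J.}, vol.~53, 1974.

\bibitem{Kim}
Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,'' arXiv:cs/0602091, 2006.

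\bibitem{LBHS}
X.~Liu, R.~Bustin, G.~Han, and S.~Shamai, ``An elementary proof of a classical information-theoretic formula,'' arXiv:1809.01422, 2018.

\bibitem{UA}
M.~Unser and A.~Aldroubi, ``A general sampling theory for nonideal acquisition devices,'' \emph{IEEE Trans. Signal Process.}, vol.~42, no.~11, 1994.

\bibitem{BDR}
C.~de~Boor, R.~A. DeVore, and A.~Ron, ``The structure of finitely generated shift-invariant spaces in $L_2(\mathbb R^d)$,'' \emph{J. Funct. Anal.}, vol.~119, 1994.

\bibitem{KMS}
M.~Kac, W.~L. Murdock, and G.~Szeg\H{o}, ``On the eigenvalues of certain Hermitian forms,'' \emph{J. Rational Mech. Anal.}, vol.~2, 1953.

\bibitem{Veselic}
I.~Veseli\'c, ``Integrated density of states and Wegner estimates for random Schr\"odinger operators,'' arXiv:math-ph/0307062, 2003.

\bibitem{BS}
I.~Benjamini and O.~Schramm, ``Recurrence of distributional limits of finite planar graphs,'' \emph{Electron. J. Probab.}, vol.~6, 2001.

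\bibitem{BO}
A.~B\"ottcher and P.~Otte, ``The first Szeg\H{o} limit theorem for non-selfadjoint operators in the F{\o}lner algebra,'' \emph{Math. Scand.}, vol.~97, pp.~115--126, 2005.

\bibitem{Simon}
B.~Simon, ``Weak convergence of CD kernels and applications,'' arXiv:0707.2578, 2007.

\end{thebibliography}

\end{document}
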